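# Optimality of the dimer crystal in the three-body hard-core model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the close-packing problem of the two-dimensional three-body hard-core model, in which the root-mean-square distance within each triplet of particles is at least $R_0$. We prove that no configuration is denser than the triangular lattice of dimers, with $\rho R_0^2=8/(3\sqrt3)$, as proposed by Comparin, Kapfer and Krauth. We also prove stability: the excess area bounds linearly the number of unpaired particles, the size of the dimers and the distortion of their lattice. Dimerisation and local triangular order at high pressure follow, uniformly in the system size. In three dimensions, we show that the simple-hexagonal lattice is the unique densest Bravais lattice.

## Introduction

At high pressure, the behaviour of a hard-core system is governed by a packing problem. This problem was solved for hard disks by Thue and by Fejes Tóth [1], and for hard spheres by Hales [2]. Much less is known when the hard core involves more than two particles.

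Comparin, Kapfer and Krauth [3] studied a minimal system of this kind, motivated by models of the unitary Bose gas [4,5]. A configuration is *admissible* if every triplet of particles satisfies

$$r_{ij}^2+r_{jk}^2+r_{ki}^2\ge 3R_0^2 .\tag{1}$$

Two particles may coincide. From a comparison of lattice families and from simulated annealing, they proposed two densest structures: a triangular lattice of dimers in the plane, with $\rho R_0^2\simeq1.54$, and a simple-hexagonal lattice of atoms in space, with $\rho R_0^3\simeq1.63$. They left the proofs open, and singled out mixtures of atoms and dimers as unexplored.

To our knowledge, neither proposal has since been proved. Rigorous work on the quantum three-body hard core treats the dilute gas [6]. In coding theory, eq. (1) defines an average-radius multiple packing, and the bounds of refs. [7,8] address high dimensions. In the plane, eq. (1) implies that open disks of radius $R_0/\sqrt3$ around the particles cover no point three times, so that $\rho R_0^2\le6/\pi\simeq1.91$. No bound on such double packings can go below $\sqrt3\simeq1.73$, the value for two superposed hexagonal disk packings.

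In this work, we prove the planar statement for arbitrary configurations, together with a stability estimate. We give each isolated particle a truncated Voronoi cell and each dimer an ellipse. The enlargement of disks by $2/\sqrt3$, followed by the removal of caps, comes from Rogers's approach to disk packing [9], as presented in ref. [10]. Averaging over coordination numbers goes back to Fejes Tóth [1]. The new steps treat dimers of non-zero size, particles with close neighbours, and the interface between the two species. We then solve the three-dimensional problem for Bravais lattices, and finally turn to finite pressure. No step requires a computer.

## Close-packed structures

We choose units with $R_0^2=2$, so that the right-hand side of eq. (1) is $6$. The *dimer crystal* is the triangular lattice of spacing $\sqrt3$ with two particles on each site. Its area per particle is

$$v_0=3\sqrt3/4=1.29903\ldots$$

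A *dimer* is a pair of particles $\mathbf m\pm\mathbf a/2$ of size $a=|\mathbf a|\le1/2$. By eq. (1), every other particle $\mathbf u$ satisfies

$$|\mathbf u-\mathbf m|\ge\xi:=\sqrt{3-3a^2/4}\ \ge\ \sqrt{45}/4 .\tag{2}$$

In particular, no particle belongs to two dimers. The remaining particles are *monomers*. Two dimers are joined by a *bond* if their centres are at distance $d\le2.12$.

For a periodic configuration, eq. (1) is imposed on the whole infinite configuration, and all sums and counts are taken per cell. A cell has area $A$ and contains $N=N_1+2N_{\rm d}$ particles, forming $N_1$ monomers and $N_{\rm d}$ dimers. The *excess area* is $\Delta=A-v_0N$. The letter $C$ denotes absolute constants.

**Theorem 1.** *Every admissible periodic configuration in the plane has $\Delta\ge0$, with equality only for the dimer crystal. Every admissible configuration has at most $(L+\sqrt3)^2/v_0$ particles in a square of side $L$. The maximal density is therefore $\rho R_0^2=8/(3\sqrt3)$.*

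**Theorem 2.** *Let $N_*$ be the number of dimers that are not surrounded by six triangles of bonds. Every admissible periodic configuration in the plane satisfies*

$$N_1+N_*+\sum_{\rm dimers}a+\sum_{\rm bonds}|d-\sqrt3|\le C\Delta .\tag{3}$$

**Theorem 3.** *Every admissible Bravais lattice in three dimensions has cell volume $V\ge\sqrt3$, that is, $\rho R_0^3\le2\sqrt{2/3}$. Equality holds only for the simple-hexagonal lattice with in-plane spacing $\sqrt2$ and interplanar spacing $1$.*

### Two-dimensional system

**Monomers.** Let $t=\sqrt{5/8}=0.79056\ldots$ The *region* of a monomer is the part of its Voronoi cell, taken with respect to all particles, that lies within distance $t$ of it.

**Lemma 1.** *Each monomer region has area at least $v_0+1/2000$.*

*Proof.* Put the monomer at the origin. Let $\mathbf u_0,\dots,\mathbf u_{n-1}$ be the other particles closer than $2t$, ordered by increasing $s_i=|\mathbf u_i|^2$. We may assume $n\ge1$, and then $s_0>1/4$. Set $x_i=5/2-s_i$, and $x_i=0$ for $i\ge n$. Particle $i$ cuts from the disk of radius $t$ a cap of area $f(x_i)$, where

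$$f(x)=\tfrac58(\alpha-\sin\alpha\cos\alpha),\qquad \sin^2\alpha=2x/5,\quad 0\le\alpha<\pi/2 .$$

Since $f'=\frac14\tan\alpha$, the function $f$ is increasing and convex. As $5\pi/8-0.6635>v_0+1/2000$, it suffices to show that

$$\sum_i f(x_i)\le0.6635 .\tag{4}$$

We do so by bounding the partial sums of the $x_i$.

*Step 1: the three nearest neighbours.* Equation (1) reads

$$\mathbf u_i\cdot\mathbf u_j\le s_i+s_j-3\qquad(i\ne j).\tag{5}$$

For weights $\lambda_i\ge0$ with sum $\Lambda$, we expand $|\sum\lambda_i\mathbf u_i|^2\ge0$, as in Blichfeldt's inequality, and obtain

$$\sum_i\lambda_i(2\Lambda-\lambda_i)s_i\ge3\Big(\Lambda^2-\sum_i\lambda_i^2\Big).$$

The weights $(\frac52,1)$, $(\frac92,1,1)$, $(2,1)$, $(3,1,1)$, $(1,1)$ and $(1,1,1)$ give, in this order,

$$x_1\le\tfrac{15}8s_0,\qquad x_1+x_2\le\tfrac{51}{16}s_0,\tag{6}$$

$$x_1\le\tfrac1{10}(1+16s_0),\qquad x_1+x_2\le\tfrac13(1+7s_0),\tag{7}$$

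$$x_0+x_1\le3,\qquad x_0+x_1+x_2\le\tfrac{39}{10}.\tag{8}$$

These bounds remain true if $\mathbf u_1$ or $\mathbf u_2$ is absent.

*Step 2: the full sum.* Let $\theta_{ij}\in[0,\pi]$ be the angle between $\mathbf u_i$ and $\mathbf u_j$, and put $\sigma=x_i+x_j$. By eq. (5), $\cos\theta_{ij}\le(2-\sigma)/\sqrt{s_is_j}$. We claim that

$$\theta_{ij}\ge\frac\pi2-\frac1{24}+\frac23(\sigma-2),\tag{9}$$

$$\theta_{ij}\ge0.64+\frac\sigma3\qquad\text{if }\sigma\le2 .\tag{10}$$

For $\sigma\ge2$, eq. (9) follows from $\sqrt{s_is_j}\le3/2$. For $\sigma\le2$, we have $s_is_j\ge\frac52(\frac52-\sigma)$, which gives

$$\theta_{ij}\ge\Theta(\sigma):=\frac\pi2-\arctan\frac{\eta}{\sqrt Q},\qquad \eta=2-\sigma,\quad Q=\frac54+\frac52\eta-\eta^2 .$$

If $\frac12\le\eta\le2$, then $Q\ge9/4$. If $0\le\eta\le\frac12$, then $Q\ge(1+\eta)^2$, and

$$\frac{\eta}{1+\eta}-\frac{2\eta}3\le\frac{\eta(1-2\eta)}3\le\frac1{24}.$$

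This proves eq. (9). Equation (10) follows from $\Theta(0)=\arccos\frac45>0.64$ and

$$\Theta'(\sigma)=\frac{1+\eta}{(1+2\eta)\sqrt Q}\ge\frac35\cdot\frac4{\sqrt{45}}>\frac13 .$$

The $n$ angles between cyclically consecutive neighbours add up to at most $2\pi$. For $n\ge4$, we sum eq. (9) over them. Since $\frac\pi2-\frac1{24}-\frac43>0$, the result is

$$\sum_i x_i\le33/8 .\tag{11}$$

For $n\le3$, this follows from eq. (8).

*Step 3: a better bound for $s_0\le1/2$.* In this range we claim that

$$\sum_{i\ge1}x_i\le\frac{51}{16}s_0+\frac{18s_0-1}{14}.\tag{12}$$

For $n\le3$, this follows from eq. (6).

For $n=4$, two of $\mathbf u_1,\mathbf u_2,\mathbf u_3$ lie in the same closed half-plane bounded by the line $\mathbb R\mathbf u_0$. We label them $i,j$ so that $\theta_{0i}+\theta_{ij}\le\pi$. Then $\cos\theta_{0i}+\cos\theta_{ij}\ge0$, and eq. (5) turns this into $s_i\ge3-\sqrt{s_0s_j}$. Hence

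$$s_3\ge3-\sqrt{s_0s_3}\ge3-\tfrac32s_0-\tfrac16s_3 .$$

This means $x_3\le(18s_0-1)/14$, and eq. (12) follows from eq. (6).

For $n\ge5$, eq. (5) gives

$$\theta_{0i}-\frac\pi2\ge\frac{\frac12-s_0+x_i}{\sqrt{5s_0/2}}\ge\frac{11}{20}-\frac98s_0+\frac{x_i}3 .$$

Here we bounded the convex function $(\frac12-s_0)/\sqrt{5s_0/2}$ by its tangent at $s_0=2/5$. We use this for the two angles adjacent to $\mathbf u_0$. There are at least three other consecutive angles, and eq. (10) applies to them because $x_1+x_2<2$. Summing gives $\sum_{i\ge1}x_i\le0.183+\frac{27}8s_0$, which implies eq. (12) for $s_0\ge1/4$.

*Step 4: convexity.* By eqs. (6)–(8), (11) and (12), each partial sum of $(x_0,x_1,\dots)$ is at most the corresponding partial sum of the following sequence, continued by zeros:

$$\bar x=\begin{cases}\left(\frac52-s_0,\ \frac{15s_0}8,\ \frac{21s_0}{16},\ \frac{18s_0-1}{14}\right),&\frac14\le s_0\le\frac12\quad\text{(I)},\\[1mm] \left(\frac52-s_0,\ \frac{1+16s_0}{10},\ \frac{7+22s_0}{30},\ \frac{31-32s_0}{24}\right),&\frac12\le s_0\le\frac34\quad\text{(II)},\\[1mm] \left(\frac74,\ \frac54,\ \frac9{10},\ \frac9{40}\right),&s_0\ge\frac34\quad\text{(III)}.\end{cases}$$

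The numbers $f'(x_i)$ are non-negative and non-increasing. Convexity and summation by parts therefore give the standard majorisation inequality

$$\sum_i[f(\bar x_i)-f(x_i)]\ge\sum_if'(x_i)(\bar x_i-x_i)\ge0 .$$

On ranges I and II, $\sum f(\bar x_i)$ is convex in $s_0$, so only the endpoints need to be checked. Table 1 completes the proof of eq. (4). ∎

*Table 1. Cap areas, rounded upwards.*

| range, $s_0$ | $\bar x$ | $f(\bar x_i)$ | sum |
|---|---|---|---|
| I, 1/4 | 9/4, 15/32, 21/64, 1/4 | .5932, .0360, .0207, .0136 | .6635 |
| I, 1/2 | 2, 15/16, 21/32, 4/7 | .4420, .1094, .0613, .0492 | .6619 |
| II, 1/2 | 2, 9/10, 3/5, 5/8 | .4420, .1022, .0531, .0567 | .6540 |
| II, 3/4 | 7/4, 13/10, 47/60, 7/24 | .3331, .1912, .0815, .0173 | .6231 |
| III | 7/4, 5/4, 9/10, 9/40 | .3331, .1784, .1022, .0116 | .6253 |

**Dimers.** For each dimer, write $w=3-a^2$. Consider two dimers $X,Y$ whose centres differ by $d\,\mathbf n$, with $|\mathbf n|=1$. Applying eq. (2) for $X$ to the nearer particle of $Y$ gives

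$$d^2-d\,|\mathbf a_Y\cdot\mathbf n|+a_Y^2/4\ge3-3a_X^2/4 .$$

We average this with the same inequality for $X$ and $Y$ exchanged. With $b=(|\mathbf a_X\cdot\mathbf n|+|\mathbf a_Y\cdot\mathbf n|)/4$, the result is $d^2-2bd\ge(w_X+w_Y)/2$. Hence $d-b\ge(\sqrt{w_X}+\sqrt{w_Y})/2$, which we write as

$$g:=d-h_X-h_Y\ge0,\qquad h_X:=\tfrac12\sqrt{w_X}+\tfrac14|\mathbf a_X\cdot\mathbf n| .\tag{13}$$

In particular, $d\ge\sqrt{11}/2$, and every bond has gap $g<1/2$.

We give each dimer a concentric ellipse $E_X$, with semi-axis $\sqrt{w/3}$ across the dimer and $J_X\sqrt{3/w}$ along it. Its area is $\pi J_X$. We allow $1\le J_X\le1+a/40$, so that both semi-axes are below $1.06$ and only ellipses of bonded dimers can meet.

For each bond, we cut both ellipses along the line perpendicular to the bond at distance $h_X+g/2$ from the centre of $X$. The trimmed ellipses have disjoint interiors. Let

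$$\ell=\pi/6-\sqrt3/4=0.090586\ldots$$

be the area of the cap of the unit disk beyond distance $\sqrt3/2$.

**Lemma 2.** *A bond with gap $g$ removes from $E_X$ an area of at most $J_X\ell\,(1-2g)$.*

*Proof.* Shrinking $E_X$ by the factor $\sqrt3/2$ gives semi-axes $\sqrt w/2$ and $\sqrt w/2+\kappa$, where

$$0\le\kappa=\frac{3J_X-w}{2\sqrt w}\le\frac{a\,(a+3/40)}{2\sqrt w}\le\frac a4 .$$

At angle $\phi$ from the major axis, the support function of this ellipse is at most $\sqrt w/2+\kappa|\cos\phi|\le h_X$. The affine map from $E_X$ to the unit disk therefore sends the cutting line to distance at least $\sqrt3/2+g/2.12$ from the centre. The area of the cap beyond this distance is convex in $g$. It equals $\ell$ at $g=0$ and vanishes at $g=1/2$. ∎

**The bond network.** We need the following elementary fact.

(A) *If two points lie at distances $p,p'\in[\sqrt{11}/2,\,2.12]$ from the origin and at least $\sqrt{11}/2$ from each other, they subtend an angle above $45^\circ$.*

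Indeed, the cosine is at most $(p^2+p'^2-11/4)/(2pp')$. This increases with $p$ and with $p'$ on the given interval, so it is below $0.695$.

By (A), a dimer has $k_X\le7$ bonds. They divide the directions around its centre into *corners*. A corner is *closed* if its angle is below $\pi$ and the two neighbours that bound it are bonded. Otherwise it is *open*. An open corner exceeds $60^\circ$, since its two neighbours would otherwise be within $2.12$ of each other.

In a triangle of bonds all angles exceed $45^\circ$, so all are below $90^\circ$. By (A), no further bond can start inside one of them. The closed corners thus come in triples with angle sum $\pi$, and their mean is exactly $\pi/3$.

A direction at $X$ is *exposed* if it lies in no closed corner and is more than $30^\circ$ from every bond of $X$. Let $\omega_X$ be the angular measure of these directions. An open corner of angle $\theta$ contributes $\theta-\pi/3$, and $\omega_X=2\pi$ if $k_X=0$. Adding all angles gives

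$$\sum_X\Big(\frac\pi3k_X+\omega_X\Big)=2\pi N_{\rm d}.\tag{14}$$

**The interface.** Monomer regions can overlap the ellipses. We now bound this overlap.

**Lemma 3.** *For $J_X=1$, the monomer regions cover an area of at most $0.08635\,\omega_X$ of $E_X$.*

*Proof.* Centre $X$ at the origin, and let $\mathbf y\in E_X$ belong to the region of a monomer $\mathbf u$. Since $|\mathbf u-\mathbf y|\le t$, eq. (2) gives

$$0.886<\xi-t\le|\mathbf y|\le\sqrt{12/11}<1.045 .\tag{15}$$

*Step 1: the direction of $\mathbf y$ is exposed.* Suppose that $\mathbf y$ is within $30^\circ$ of a bond $d\,\mathbf n$, and put $\mathbf p=0.8\,\mathbf n$. With $\lambda=0.8/d$, eq. (2) for the two dimers gives

$$|\mathbf u-\mathbf p|^2=(1-\lambda)|\mathbf u|^2+\lambda|\mathbf u-d\mathbf n|^2-0.8\,(d-0.8)\ge\tfrac{45}{16}-1.056>1.325^2 .$$

On the other hand, eq. (15) gives

$$|\mathbf y-\mathbf p|^2\le|\mathbf y|^2-0.8\sqrt3\,|\mathbf y|+0.64<0.533^2 .$$

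Thus $|\mathbf u-\mathbf y|>0.792>t$, a contradiction.

Suppose next that $\mathbf y$ lies in a closed corner. We have $\xi\le|\mathbf u|<1.045+t<2.12$. By eq. (2) and (A), the direction of $\mathbf u$ is more than $45^\circ$ from both sides of the corner. As the corner is below $90^\circ$, $\mathbf u$ lies outside it, more than $45^\circ$ from $\mathbf y$. But the angle between $\mathbf u$ and $\mathbf y$ is at most $\arcsin(t/\xi)<30^\circ$, again a contradiction.

*Step 2: $\mathbf y$ is close to the boundary of $E_X$.* Let $R_E$ be the radius of $E_X$ in the direction of $\mathbf y$. We claim that

$$R_E^2-|\mathbf y|^2\le0.1727 .\tag{16}$$

The lemma then follows by integrating over the exposed directions in polar coordinates.

With $q=|\mathbf a\cdot\mathbf y|/|\mathbf y|\le a$, we have

$$R_E^2=\frac{3w}{9-(3+w)q^2}\le\frac w{3-2q^2}.$$

If $q\le1/4$, the left side of eq. (16) is at most $8w/23-(\xi-t)^2$. Since $w=4\xi^2/3-1$, the derivative of this bound with respect to $\xi$ is $2t-74\xi/69<0$. The bound is therefore largest at $a=1/2$, where it is below $0.1707$.

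If $q\ge1/4$, we use that $\mathbf y$ is at least as close to $\mathbf u$ as to either particle of $X$:

$$\xi-|\mathbf y|\le|\mathbf u-\mathbf y|\le\sqrt{|\mathbf y|^2-q|\mathbf y|+a^2/4}.$$

Squaring gives $|\mathbf y|\ge F:=w/(z-q)$, where $z=2\xi=\sqrt{12-3a^2}$. It remains to bound

$$G=\frac w{3-2q^2}-F^2\qquad\text{for }\tfrac14\le q\le a\le\tfrac12 .$$

Since $\partial_q^2G\ge4w/9-6w^2/2.85^4>0$, only $q=a$ and $q=1/4$ need to be considered.

- For $q=a$, we have $F=(z+a)/4$ and
$$G=\frac14+\frac{a^2}{3-2a^2}+\frac{a^2-az}8 .$$
This is convex in $a$, because $az$ is concave. Its values at $a=1/4$ and $a=1/2$ are below $0.1722$ and $0.1717$.

- For $q=1/4$, the inequality $(F-0.9)^2\ge0$ gives $G\le8w/23-1.8F+0.81$. This bound is convex in $z$, because $w=z^2/3-1$ is convex and
$$F=\frac{z+q}3-\frac{3-q^2}{3(z-q)}$$
is concave. Its values at $a=1/4$ and $a=1/2$ are below $0.1727$ and $0.1719$.

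This proves eq. (16). ∎

**Proof of Theorems 1 and 2.** Take $J_X=1$ and remove the monomer regions from the trimmed ellipses. The resulting sets and the monomer regions do not overlap. Lemmas 1–3 give

$$A\ge N_1\Big(v_0+\frac1{2000}\Big)+\sum_X\big(\pi-k_X\ell-0.08635\,\omega_X\big)+4\ell\sum_{\rm bonds}g .$$

We eliminate $\sum k_X$ with eq. (14). Since $\pi-6\ell=2v_0$ and $3\ell/\pi>0.0865$, we obtain

$$\Delta\ \ge\ \frac{N_1}{2000}+10^{-4}\sum_X\omega_X+\frac13\sum_{\rm bonds}g\ \ge\ 0 .\tag{17}$$

This is the density bound.

To control the dimer sizes, take $J_X=1+a_X/40$ and ignore the monomers. Lemma 2, together with $k_X\le7$ and $\sum k_X\le6N_{\rm d}$, gives

$$A\ge\sum_XJ_X(\pi-k_X\ell)\ge2v_0N_{\rm d}+\frac{\pi-7\ell}{40}\sum_Xa_X .$$

Hence $\sum a_X\le16(\Delta+v_0N_1)\le C\Delta$. Equation (13) implies $|d-\sqrt3|\le g+(a_X+a_Y)/4$, so also $\sum|d-\sqrt3|\le C\Delta$.

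Call a bond *bad* if $|d-\sqrt3|>0.01$. All but $C\Delta$ dimers $X$ have $\omega_X<10^\circ$ and no bad bond at $X$ or at a neighbour of $X$. At such a dimer an open corner would exceed $70^\circ$, which is excluded by $\omega_X<10^\circ$. All its corners are therefore closed. Each lies within $2^\circ$ of $60^\circ$, so there are six of them. Thus $N_*\le C\Delta$, which proves Theorem 2.

If $\Delta=0$, all particles form dimers of zero size, each surrounded by a regular hexagon of side $\sqrt3$. The configuration then contains a dimer crystal, which leaves no room for another particle.

Finally, take the particles of any admissible configuration in a square of side $L$, and repeat them with period $L+\sqrt3$ in both directions. A triplet that meets several copies contains two distances of at least $\sqrt3$, so the result is admissible. Equation (17) then gives the last part of Theorem 1. ∎

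### Three-dimensional system

**Proof of Theorem 3.** Let $h$ be the length of a shortest lattice vector. Three consecutive points along it give $6h^2\ge6$, so $h^2=1+\epsilon$ with $\epsilon\ge0$. The lattice consists of chains parallel to this vector, which project onto a planar lattice.

Consider two chains at squared distance $s$, with relative shift $\tau\in[0,h]$. Two consecutive points of one chain and a point of the other give

$$s\ge3-h^2+\tau(h-\tau).\tag{18}$$

Choosing $\tau\le h/2$ and adding $s+\tau^2\ge h^2$ shows that $s\ge3/2$. Therefore

$$s\ge\mu:=\max(2-\epsilon,\,3/2).$$

A reduced basis of the planar lattice spans a non-obtuse triangle, with squared sides $s_1,s_2,s_3$. The heights of its three chains, taken modulo $h$, divide a circle of length $h$ into arcs $\tau_1\le\tau_2\le\tau_3$. Put $e=\tau_1\tau_2+\tau_2\tau_3+\tau_3\tau_1$. Summing eq. (18) gives

$$\sum s_i\ge9-3h^2+2e .$$

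A triplet with one point in each chain, and with height differences $\tau_1$, $\tau_2$ and $\tau_1+\tau_2$, gives

$$\sum s_i\ge6-2(\tau_1^2+\tau_1\tau_2+\tau_2^2)\ge6-2e .$$

Adding the two inequalities yields $S:=\frac12\sum s_i\ge S_0:=3-\frac34\epsilon$.

By Heron's formula, the squared area of the planar cell is $B=S^2-\frac12\sum s_i^2$, and $V^2=h^2B$. Non-obtuse triangles form a convex set in the variables $s_i$, on which $\partial B/\partial s_i=S-s_i\ge0$. Thus $B$ does not increase along the segment from $(s_1,s_2,s_3)$ to $(\mu,\mu,\mu)$.

For $\epsilon\ge1$, this already gives $V^2\ge2\cdot\frac34\mu^2=27/8>3$.

For $\epsilon\le1$, we have $S_0\ge3\mu/2$, so we can stop on the segment where $S=S_0$. At that point $\sum s_i^2\le2\mu^2+(2S_0-2\mu)^2$, and hence $B\ge(S_0-\mu)(3\mu-S_0)$. This means

$$V^2\ge\begin{cases}3\left(1+\frac12\epsilon-\frac{11}{16}\epsilon^2-\frac3{16}\epsilon^3\right),&0\le\epsilon\le\frac12,\\[1mm] \frac9{16}(1+\epsilon)(4-\epsilon^2),&\frac12\le\epsilon\le1 .\end{cases}$$

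The first expression exceeds $3$ unless $\epsilon=0$. The second is concave and exceeds $3$ at both endpoints.

Thus $V\ge\sqrt3$. Equality requires $h=1$. It also requires $s_1=s_2=s_3=2$, since $B$ is strictly increasing near that point. Equation (18) then forces all shifts to vanish modulo $h$, which gives the simple-hexagonal lattice. This lattice is admissible: triplets that meet one, two or three chains have sums of at least $1+1+4$, $1+2+3$ and $2+2+2$. ∎

## Finite-pressure results

Theorem 2 holds for each configuration, so it carries over to thermal equilibrium. We consider $N=2n^2$ particles in a periodic $60^\circ$ rhombus of variable area $A$. The NPT weight is $e^{-pA}\,{\rm d}A\,{\rm d}^{2N}x/N!$ on admissible configurations, with $p=\beta P$.

**Corollary.** *For all $n\ge1$ and $p\ge2$,*

$$\frac1N\Big\langle N_1+N_*+\sum_{\rm dimers}a+\sum_{\rm bonds}|d-\sqrt3|\Big\rangle\le C\,\frac{\ln p}p .$$

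*Proof.* Let $Z(A)$ be the canonical partition function, and put $\Xi(p)=\int e^{-p\Delta}Z(A)\,{\rm d}A$. The bound $Z\le A^N/N!$ gives $\Xi(1)\le e^{v_0N}$.

For a lower bound, dilate the dimer crystal to the spacing $d=\sqrt{3A/(v_0N)}$. Place two particles anywhere within $(d-\sqrt3)/2$ of each site. Every triplet then contains two distances of at least $\sqrt3$, so the configuration is admissible. For $1/(2p)\le\Delta/N\le1/p$, this gives $Z\ge(Cp^2)^{-N}$, and hence $\Xi(p)\ge(Cp^3)^{-N}$.

By Jensen's inequality,

$$e^{(p-1)\langle\Delta\rangle}\le\big\langle e^{(p-1)\Delta}\big\rangle=\frac{\Xi(1)}{\Xi(p)}\le(Cp^3)^N .$$

Thus $\langle\Delta\rangle/N\le C\ln p/p$, and eq. (3) completes the proof. ∎

By eq. (2), the two particles of one of our dimers are mutual nearest neighbours, so they also form a dimer in the sense of ref. [3]. As the pressure grows, the dimer fraction therefore tends to one, the mean dimer size tends to zero, and the neighbours of a typical dimer approach a regular hexagon. These trends were observed in ref. [3] for small systems. The corollary shows that they persist in the thermodynamic limit.

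## Conclusions

We have shown that the triangular lattice of dimers is the densest configuration of the planar three-body hard-core model. The proof covers mixtures of atoms and dimers, dimers of any size, and non-periodic arrangements. The optimum is linearly stable, which gives dimerisation and local triangular order at high pressure. This order is local, and we have not proved long-range order or the existence of a phase transition.

In three dimensions, the simple-hexagonal structure is the unique optimum among all Bravais lattices. Its optimality among arbitrary configurations remains open.
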